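\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\begin{document}

\begin{center}
{\Large\bf Jordan blocks and the universality hypothesis}\\[2mm]
{\Large\bf for the eclectic spin chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
The universality hypothesis of Ahn and Staudacher states that, for generic couplings and fillings $L_1\ge L_2\ge K$, the eclectic spin chain has the same Jordan normal form as the hypereclectic chain. The hypothesis is proved for $K\le2$ and disproved for all fillings with $K\ge3$, in every momentum sector. For $K\le2$ the proof uses an $sl(2)$ action and a triangular change of basis. For $K\ge3$ the two chains have the same Jordan blocks of size greater than $L_1L_2-L_2+K-1$, but the eclectic chain has exactly one extra block of this size (two if $L_1=L_2$). For $K\ge3$ it is also shown that the mean square block sizes of the two chains are asymptotically equal if and only if $K/L_2\to0$.
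\end{abstract}

\section{Introduction}

In the strongly twisted limit of ${\cal N}=4$ super Yang--Mills theory~\cite{GK} the dilatation operator is not diagonalisable, and the sizes of its Jordan blocks fix the powers of the logarithms in two-point functions. At one loop, and on single traces of three complex scalars, this operator is the Hamiltonian $H=\xi_1H_1+\xi_2H_2+\xi_3H_3$ of the eclectic spin chain~\cite{ISZ}. The states are periodic words in three letters, which occur $L_1$, $L_2$ and $K$ times. When all three letters are present $H$ is nilpotent, and its spectral problem is that of finding the Jordan normal form. The single term $H_3$, for which the $K$ letters 3 are fixed walls, defines the hypereclectic chain. On numerical grounds, Ahn and Staudacher~\cite{AS1} proposed the {\em universality hypothesis}: if $L_1\ge L_2\ge K$, then $H$ with generic couplings has the same Jordan normal form as $H_3$.

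The purpose of this paper is to decide the hypothesis for all fillings. Ahn, Corcoran and Staudacher~\cite{ACS} found a generating function for the blocks of $H_3$, subject to a ``non-shortening'' conjecture. For $K=1$ they established universality when one of $\xi_1,\xi_2$ vanishes, and sketched an argument for three nonzero couplings. For $K>1$ they reported numerical evidence but no proof. The generating function was made more explicit in~\cite{AS2}, where both conjectures are listed as open. Nieto Garc\'\i a and Wyss~\cite{NW,N} studied the chain as a limit of the twisted XXX chain; their identification of the Jordan blocks also rests on an unproved assumption. We find that the hypothesis is true for $K\le2$ and false for every $K\ge3$.

Our starting point is a device from the representation theory of the Jordanian quantum algebra ${\cal U}_h(sl(2))$. There the coproduct of the raising operator is the classical one plus terms of higher weight. Van der Jeugt~\cite{VdJ}, developing an idea of Aizawa~\cite{Aizawa}, removed these terms by means of a unitriangular auxiliary basis, so that the decomposition could be read off from $sl(2)$. We treat $H_3$ as a classical raising operator and $\xi_1H_1+\xi_2H_2$ as its deformation. With one or two walls an auxiliary basis exists. With three or more walls the deformation contains a term of weight zero which cannot be removed, and this term generates a second copy of $sl(2)$.

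Section~2 contains the definitions and the $sl(2)$ action. This action is classical~\cite{Stanley,Proctor}, and the non-shortening conjecture is an immediate consequence of it. The auxiliary basis is constructed in Section~3, which settles $K\le2$ (Theorem~\ref{theoTwo}). In Section~4 we locate, for $K\ge3$, the largest block size at which the two chains differ (Theorem~\ref{theoThree}). Section~5 determines when the hypothesis survives as an approximation for long chains (Theorem~\ref{theoLong}). Section~6 gives examples, including a direct check of the smallest counterexample, of length 9.

We do not obtain the complete Jordan form of $H$ for $K\ge3$. The results for this case come from bounds on the ranks of the powers of $H$, together with two counting statements about words (Lemmas~\ref{lemmExt} and~\ref{lemmMom}) that are proved in the Appendix.

\section{The eclectic chain and its relation to $sl(2)$}

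Fix positive integers $L_1,L_2,L_3$ with sum $L$, and write $K=L_3$. (The label $M$ of~\cite{AS1,ACS} is $L_2+L_3$.) Let $V$ be the complex vector space with as basis the words of length $L$ that contain $L_i$ letters $i$. The sites lie on a ring, so that sites $L$ and $1$ are neighbours. The operator $H_i$ sends a word to the sum of all words obtained from it by one {\em move} on two neighbouring sites, the moves being
\begin{equation}
H_1:\ 32\to23,\qquad H_2:\ 13\to31,\qquad H_3:\ 21\to12 .
\end{equation}
We put $H=H(\xi)=\xi_1H_1+\xi_2H_2+\xi_3H_3$. These operators commute with the translation $U$. The eigenspaces $V_\kappa$ of $U$, with $\kappa^L=1$, are the momentum sectors, and $\kappa=1$ gives the cyclic sector.

A cyclic relabelling of the letters permutes the $H_i$ cyclically. Interchanging the letters 1 and 2 and reflecting the ring fixes $H_3$ and interchanges $H_1$ with $H_2$. Hence the filling condition
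\begin{equation}
L_1\ge L_2\ge K \label{fill}
\end{equation}
can always be achieved. It is not used in this section, and is assumed from Section~3 on.

By a {\em grading} we mean a diagonalisable operator $\phi$ with real eigenvalues. A translation invariant real function on words defines a grading of $V$ and of each $V_\kappa$. An operator $A$ has {\em degree} $d$ if $[\phi,A]=dA$. It has degree {\em at least} $d$ if it is a sum of operators of degrees $\ge d$.

Call three sites carrying three different letters {\em positive} if they occur in the cyclic order $1,2,3$, and {\em negative} otherwise. Let $\nu(w)$ be the number of negative triples of sites in $w$, and put
\begin{equation}
\theta(w)=L_1L_2-\frac2K\,\nu(w).
\end{equation}
For equal fillings this is essentially the energy of the ABC model~\cite{Evans}. A move of $H_i$ turns exactly $L_i$ negative triples into positive ones and affects no others. Therefore
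\begin{equation}
H_i\hbox{ has degree }2L_i/K\hbox{ for }\theta. \label{degtheta}
\end{equation}
In particular $H$ is nilpotent.

For a nilpotent operator $A$ we write $r_k(A)$ for the rank of $A^k$. The number of Jordan blocks of size $\ell$ is
\begin{equation}
N_\ell(A)=r_{\ell-1}(A)-2r_\ell(A)+r_{\ell+1}(A). \label{Nl}
\end{equation}
The couplings $\xi$ are called {\em generic} if every $r_k(H(\xi))$ takes its largest possible value on every $V_\kappa$. Such couplings form a nonempty Zariski open set.

An {\em $sl(2)$ triple} $(h,Z_+,Z_-)$ consists of operators with $[h,Z_\pm]=\pm2Z_\pm$ and $[Z_+,Z_-]=h$. The irreducible representation of dimension $\ell$ has a basis $v_1,\ldots,v_\ell$ with
\begin{equation}
hv_n=(2n-\ell-1)v_n,\qquad Z_+v_n=v_{n+1},\qquad Z_-v_{n+1}=n(\ell-n)v_n, \label{vbasis}
\end{equation}
where $Z_+v_\ell=Z_-v_1=0$. On it $Z_+$ is a single Jordan block, and the trace of $q^{h/2}$ is $[\ell]_q=(q^{\ell/2}-q^{-\ell/2})/(q^{1/2}-q^{-1/2})$. We recall the following fact~\cite{Proctor}.

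\begin{lemm}
Consider the span of the (non-periodic) words with $a$ letters $x$ and $b$ letters $y$. Let $Z_+$ be the sum of all moves $yx\to xy$. Let $h$ be the number of pairs in which an $x$ precedes a $y$, minus the number in which a $y$ precedes an $x$. Then $h$ and $Z_+$ belong to an $sl(2)$ triple. Its highest weight is $ab$, and
$$
\tr q^{h/2}=\qbin{a+b}{b}_q=\prod_{k=1}^b\frac{[a+k]_q}{[k]_q}.
$$
\label{lemmBin}
\end{lemm}

Indeed, put $\ell=a+b$ and identify the word having $y$ at the sites $n_1<\cdots<n_b$ with $v_{n_1}\wedge\cdots\wedge v_{n_b}$. The operators $Z_\pm$ of (\ref{vbasis}) move one index to a vacant neighbouring value, so no signs occur. The eigenvalue $2n-\ell-1$ is the number of letters before site $n$ minus the number after it, and in the sum over $n_1,\ldots,n_b$ the pairs of two letters $y$ cancel. The trace is the usual generating function for inversions.

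The letters 3 are called {\em walls}. They cut a word on the ring into $K$ {\em bins}, which are possibly empty words in 1 and 2. Let $h_3(w)$ be the sum over all bins of the statistic $h$ of Lemma~\ref{lemmBin}, with $x=1$ and $y=2$. If the positions of the walls and the number of letters 2 in each bin are fixed, the words span a tensor product of the spaces in Lemma~\ref{lemmBin}, on which $H_3$ acts as the sum of the operators $Z_+$. Summing the operators $Z_-$ in the same way, we obtain the following.

\begin{prop}
There is an $sl(2)$ triple $(h_3,H_3,Z_-)$ on $V$ which commutes with $U$. Hence on each $V_\kappa$
\begin{equation}
\sum_\ell N_\ell(H_3)\,[\ell]_q=\tr_{V_\kappa}q^{h_3/2}. \label{gen}
\end{equation}
\label{propTriple}
\end{prop}

This is the formula that was derived in~\cite{ACS,AS2} under the non-shortening assumption. Its right hand side equals
\begin{equation}
\frac1K\sum_{d\,|\gcd(L_1,L_2,K)}c_d(\kappa)\sum_{a,b}\ \prod_{i=1}^{K/d}\qbin{a_i+b_i}{b_i}_{q^d}. \label{genexp}
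\end{equation}
Here $a$ and $b$ run over the sequences of $K/d$ nonnegative integers with sums $L_1/d$ and $L_2/d$, and $c_d(\kappa)=\sum\kappa^{-jL/d}$, summed over the residues $j$ prime to $d$. To obtain (\ref{genexp}), insert the projector $L^{-1}\sum_r\kappa^{-r}U^r$ in the trace. A word fixed by a translation of order $d$ has the form $u^d$, with $h_3(u^d)=d\,h_3(u)$, and the words $u$ are counted by marking one of their walls.

Next we compute the degrees of $H_1$ and $H_2$ for $h_3$. Consider a wall with $a$ letters 1 and $b$ letters 2 in the bin on its left, and $a'$ letters 1 and $b'$ letters 2 in the bin on its right. For $K=1$ these two bins coincide. The move $32\to23$ takes a 2 from the beginning of the right bin, where it contributed $-a'$, to the end of the left bin, where it contributes $a$. The move $13\to31$ takes a 1 from the end of the left bin, where it contributed $-b$, to the beginning of the right bin, where it contributes $b'$. Thus
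\begin{equation}
32\to23\ \hbox{ raises $h_3$ by }a+a',\qquad 13\to31\ \hbox{ raises $h_3$ by }b+b'. \label{degh}
\end{equation}
For $i=1,2$ we write $H_i=\sum_{d\ge0}H_i^{(d)}$, where $H_i^{(d)}$ has degree $d$ for $h_3$.

\section{The auxiliary basis for one or two walls}

The next proposition isolates the part of the construction in~\cite{VdJ} that we need. In the theory of nilpotent orbits the argument goes back to Kostant~\cite{Kostant}.

\begin{prop}
Let $(h,Z_+,Z_-)$ be an $sl(2)$ triple on a finite dimensional space, and let $Y$ have degree at least 3 for $h$. Then there is an operator $T=1+T_1+T_2+\cdots$, with $T_k$ of degree $k$, such that
\begin{equation}
(Z_++Y)\,T=T\,Z_+ . \label{aux}
\end{equation}
\label{propAux}
\end{prop}

Write $Y=\sum_{d\ge3}Y_d$ according to degree, and put $T_0=1$. The part of (\ref{aux}) of degree $k+2$ is
\begin{equation}
[Z_+,T_k]=-\sum_{d=3}^{k+2}Y_d\,T_{k+2-d}. \label{rec}
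\end{equation}
The right hand side has degree $k+2$ and involves only $T_0,\ldots,T_{k-1}$. The space of all operators is a finite dimensional $sl(2)$ module under commutation, so $[Z_+,\,\cdot\,]$ maps the operators of degree $k$ onto those of degree $k+2$ whenever $k\ge-1$. Hence (\ref{rec}) can be solved for $k=1,2,\ldots$ in turn. The degrees are bounded, so the process stops. This proves Proposition~\ref{propAux}.

Since $T$ is unitriangular, it carries a basis of weight vectors $v$ to an auxiliary basis $Tv$. On the auxiliary basis $Z_++Y$ acts as $Z_+$ does on the original one.

Now let $K\le2$. For $K=2$ the two bins next to a wall contain all letters 1 and 2, and for $K=1$ the single bin is counted twice. By (\ref{degh}), $H_1$ and $H_2$ therefore have degrees $2L_1/K$ and $2L_2/K$ for $h_3$. These are integers, and by (\ref{fill}) they are at least 2.

If $L_2>K$, both degrees are at least 3. For $\xi_3\ne0$ we apply Proposition~\ref{propAux} on $V_\kappa$, with $Z_+=\xi_3H_3$ and $Y=\xi_1H_1+\xi_2H_2$, and find that $H$ is similar to $H_3$.

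If $L_2=K$, write $H=B+Y$, where $B$ has degree 2 and $Y$ has degree at least 3. Let $V_\kappa(\mu)$ be the eigenspace of $h_3$ in $V_\kappa$ with eigenvalue $\mu$. The determinants of the maps
\begin{equation}
B^k:\ V_\kappa(-k)\to V_\kappa(k),\qquad k\ge1, \label{lef}
\end{equation}
are polynomials in $\xi$. By Proposition~\ref{propTriple} they do not vanish at $\xi=(0,0,1)$, so the maps are all bijective on a nonempty Zariski open set. For such $\xi$ the space $V_\kappa$ has a basis of strings $v,Bv,\ldots,B^kv$, where $k\ge0$ and $v$ runs through a basis of $V_\kappa(-k)\cap\ker B^{k+1}$. The number of strings of each length depends only on the dimensions of the $V_\kappa(\mu)$, so $B$ is similar to $H_3$. Defining a lowering operator on each string by (\ref{vbasis}) completes $h_3$ and $B$ to a triple. Proposition~\ref{propAux} then shows that $H$ is similar to $B$. We have proved:

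\begin{theo}
Let $L_1\ge L_2\ge K$ and $K\le2$. For generic couplings, $H$ and $H_3$ have the same Jordan normal form on every $V_\kappa$, given by (\ref{gen}) and (\ref{genexp}). If $L_2>K$, this holds for all couplings with $\xi_3\ne0$.
\label{theoTwo}
\end{theo}

\section{Three or more walls}

For $K\ge3$ two adjacent bins can both be free of the letter 2, and then the term $H_2^{(0)}$ appears. We show that this term changes the Jordan form.

For a grading $\phi$ and an integer $k\ge1$, put
\begin{equation}
t_k(\phi)=\tfrac12\,\#\{|\phi|\ge k\}+\tfrac12\,\#\{|\phi|>k\},
\end{equation}
where eigenvalues are counted with multiplicity. The following estimates are standard in the study of nilpotent orbits~\cite{CM}; we include the short proof.

\begin{lemm}
Let $A$ have degree at least 2 for a grading $\phi$, and let $A_2$ be its part of degree 2. Then for $k\ge1$
$$
r_k(A_2)\le r_k(A)\le t_k(\phi).
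$$
If $\phi$ and $A$ belong to an $sl(2)$ triple, then $r_k(A)=t_k(\phi)$.
\label{lemmRank}
\end{lemm}

The operator $\epsilon^{-2}\epsilon^{\phi}A\epsilon^{-\phi}$ tends to $A_2$ as $\epsilon\downarrow0$, and ranks cannot increase in a limit. This gives the first inequality. Next, $A^k$ maps the span of the eigenvectors with $\phi>-k$ into the span of those with $\phi>k$, so that
$$
r_k(A)\le\#\{\phi\le-k\}+\#\{\phi>k\}.
$$
In the same way $r_k(A)\le\#\{\phi<-k\}+\#\{\phi\ge k\}$. The mean of these two bounds is $t_k(\phi)$. Finally, on the representation (\ref{vbasis}) both $r_k(Z_+)$ and $t_k(h)$ equal $\max(\ell-k,0)$. This proves Lemma~\ref{lemmRank}.

For $\eta=(\eta_1,\eta_2,\eta_3)$ define
\begin{equation}
A(\eta)=\eta_1H_1^{(0)}+\eta_2H_2^{(0)}+\eta_3H_3 .
\end{equation}
This is the limit of $\epsilon^{h_3}H(\eta_1,\eta_2,\epsilon^{-2}\eta_3)\epsilon^{-h_3}$ as $\epsilon\downarrow0$. Hence, on each $V_\kappa$,
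\begin{equation}
r_k(H(\xi))\ge r_k(A(\eta))\qquad\hbox{for generic $\xi$ and all $\eta$}. \label{lower}
\end{equation}

A {\em core} of a word is a maximal sequence of consecutive bins that contain no 2, together with the walls between these bins. The two outer walls are not included. Since some bin contains a 2, each core is a non-periodic word in 1 and 3. Let $h'(w)$ be the sum over all cores of the statistic $h$ of Lemma~\ref{lemmBin}, with $x=3$ and $y=1$.

\begin{prop}
There is an $sl(2)$ triple $(h',H_2^{(0)},Z_-')$ on $V$ which commutes with $U$ and with the triple of Proposition~\ref{propTriple}.
\label{propSecond}
\end{prop}

By (\ref{degh}), the moves of $H_2^{(0)}$ are exactly the moves $13\to31$ that take place inside a core. Fix the positions of the cores and of the bins containing a 2, and fix the number of letters 1 in each of them. The words with these data span a tensor product, with one factor for each core and one for each bin containing a 2. The triple of Proposition~\ref{propTriple} acts only on the latter factors. Lemma~\ref{lemmBin} provides the second triple on the former. The construction is translation invariant, so the proposition follows.

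Thus $H_2^{(0)}$ acts on the multiplicity spaces of the first triple, and $h_3+h'$ and $H_3+H_2^{(0)}$ belong to the sum of the two triples. The same holds for $H_1^{(0)}$, with the letters 1 and 2 interchanged.

For the rest of this section let $K\ge3$, and put
\begin{equation}
s=L_1L_2-L_2+K-2,\qquad
\delta=\begin{cases}1&\hbox{if }L_1>L_2,\\ 2&\hbox{if }L_1=L_2.\end{cases}
\end{equation}
We shall find the ranks $r_k(H)$ exactly for $k\ge s$. Call a word {\em compact} if all its letters 1 and 2 lie in one bin, and let $W_0$ be the span of the compact words.

\begin{lemm}
Let $L_1\ge L_2\ge K\ge3$. If $w$ is not compact, then
$$
|h_3(w)|\le L_1L_2-L_2,\qquad |\theta(w)|\le L_1L_2-2L_2/K .
$$
Equality in the second bound is possible only if $w$, or $w$ read backwards, is a translate of $1^{L_1-1}2^{L_2}3^{K-1}1\,3$ or, when $L_1=L_2$, of $1^{L_1}2^{L_2-1}3\,2\,3^{K-1}$.
\label{lemmExt}
\end{lemm}

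From now on all ranks refer to a fixed sector $V_\kappa$. Since $K\ge3$ we have $L_1L_2-L_2<s$. By Lemmas~\ref{lemmRank} and~\ref{lemmExt}, only compact words contribute to the high powers of $H_3$:
\begin{equation}
r_k(H_3)=t_k(h_3|_{W_0})=r_k(H_3|_{W_0})\qquad(k\ge s). \label{top3}
\end{equation}

To bound the ranks of $H$ from above we use the grading
\begin{equation}
\gamma=\alpha\,\theta+(1-\alpha)\,h_3,\qquad \alpha=K/L_2\in(0,1].
\end{equation}
By (\ref{degtheta}), the degrees for $\gamma$ are
\begin{equation}
H_3:\ 2,\qquad H_2^{(d)}:\ 2+(1-\alpha)d,\qquad H_1^{(d)}:\ 2L_1/L_2+(1-\alpha)d. \label{deggamma}
\end{equation}
So $H$ has degree at least 2. In a compact word, a 1 and a 2 form a positive triple with every wall if the 1 comes first in the bin, and a negative triple with every wall otherwise. Hence $\theta=h_3=\gamma$ on $W_0$. For all other words Lemma~\ref{lemmExt} gives
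$$
|\gamma|\le\alpha\,(L_1L_2-2L_2/K)+(1-\alpha)(L_1L_2-L_2)=s .
$$
Since $\alpha>0$, equality holds for at most $2\delta$ classes of words under translation, and each class contributes at most one dimension to $V_\kappa$. Lemma~\ref{lemmRank} and (\ref{top3}) now give, for all couplings,
\begin{equation}
r_k(H)\le r_k(H_3)\quad(k>s),\qquad r_s(H)\le r_s(H_3)+\delta . \label{upper}
\end{equation}

For the opposite inequalities, let $W_1$ be the span of the words in which one bin consists of a single 1, while another bin contains all remaining letters 1 and 2. Define $W_2$ in the same way with a single 2. The sum $W_0+W_1+W_2$ is direct, and each summand is invariant under $U$ and $A(\eta)$. On $W_0$ we have $A(\eta)=\eta_3H_3$, and on $W_1$ we have $A(\eta)=\eta_3H_3+\eta_2H_2^{(0)}$.

The $L$ possible positions of the large bin are permuted freely by $U$. Hence $W_1\cap V_\kappa$ is the tensor product of two spaces from Lemma~\ref{lemmBin}. The first belongs to the large bin and has highest weight $(L_1-1)L_2$. The second belongs to the core, which consists of one letter 1 and $K-2$ walls, and has highest weight $K-2$. These weights add up to $s$. So $A(\eta)^s\ne0$ on $W_1\cap V_\kappa$ if $\eta_2\eta_3\ne0$. In the same way the highest weight on $W_2\cap V_\kappa$ is $L_1(L_2-1)+K-2$, which equals $s$ when $L_1=L_2$. Together with (\ref{top3}) this gives
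\begin{equation}
r_k(A(\eta))\ge r_k(H_3)\quad(k>s),\qquad r_s(A(\eta))\ge r_s(H_3)+\delta, \label{lowerA}
\end{equation}
provided that $\eta_2\eta_3\ne0$, and also $\eta_1\ne0$ in case $L_1=L_2$.

By (\ref{lower}) and (\ref{lowerA}), equality holds in (\ref{upper}) for generic couplings. If $L_2>K$ one can say more. Then $\alpha<1$, and by (\ref{deggamma}) the part of $H(\xi)$ of degree 2 for $\gamma$ is $A(0,\xi_2,\xi_3)$ if $L_1>L_2$, and $A(\xi)$ if $L_1=L_2$. Lemma~\ref{lemmRank} and (\ref{lowerA}) therefore give equality in (\ref{upper}) for all nonzero couplings. Inserting these ranks in (\ref{Nl}), we arrive at the main result.

\begin{theo}
Let $L_1\ge L_2\ge K\ge3$ and $\ell_0=L_1L_2-L_2+K-1$. For generic couplings, on every momentum sector $V_\kappa$,
$$
N_\ell(H)=N_\ell(H_3)\quad\hbox{for }\ell>\ell_0,
$$
whereas
$$
N_{\ell_0}(H)=N_{\ell_0}(H_3)+\begin{cases}1&\hbox{if }L_1>L_2,\\ 2&\hbox{if }L_1=L_2.\end{cases}
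$$
If $L_2>K$, this holds for all couplings with $\xi_1\xi_2\xi_3\ne0$. In particular, the universality hypothesis holds if and only if $K\le2$.
\label{theoThree}
\end{theo}

\section{Long chains}

Theorem~\ref{theoThree} exhibits only one or two extra blocks per sector, so one may ask whether the hypothesis remains a good approximation. For a nilpotent operator $A$ on $V$ put
\begin{equation}
\sigma^2(A)=\frac{2}{\dim V}\sum_{k\ge1}k\,r_k(A)=\frac1{\dim V}\sum_\ell N_\ell(A)\,\frac{\ell(\ell^2-1)}3 .
\end{equation}
Thus $3\sigma^2(A)+1$ is the mean, over the vectors of a Jordan basis, of the squared size of the block containing the vector. For generic couplings $r_k(H)\ge r_k(H_3)$ for all $k$, and we define the {\em defect}
\begin{equation}
D=\frac{\sigma^2(H)}{\sigma^2(H_3)}-1=\frac{\sum_kk\,|r_k(H)-r_k(H_3)|}{\sum_kk\,r_k(H_3)} .
\end{equation}
It vanishes exactly when the two Jordan forms coincide.

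Write $\langle\phi\rangle=\tr_V\phi/\dim V$. An integer eigenvalue $\pm m$ of a grading $\phi$, with $m\ge0$, contributes $\sum_{k\le m}k+\sum_{k<m}k=m^2$ to $2\sum_kk\,t_k(\phi)$. So if $\phi$ has integer eigenvalues and $A$ has degree at least 2, Lemma~\ref{lemmRank} gives
\begin{equation}
\sigma^2(A)\le\langle\phi^2\rangle, \label{sig}
\end{equation}
with equality when $\phi$ and $A$ belong to a triple. In particular $\sigma^2(H_3)=\langle h_3^2\rangle$.

A lower bound follows from (\ref{lower}) with $\eta=(0,1,1)$. Since $h_3=[H_3,Z_-]$ and $h'$ commutes with $H_3$ and $Z_-$, we have $\langle h_3h'\rangle=0$. Therefore
\begin{equation}
\sigma^2(H)\ge\langle(h_3+h')^2\rangle=\langle h_3^2\rangle+\langle h'^2\rangle . \label{siglow}
\end{equation}

For an upper bound, let $h_1$ and $h_2$ be the gradings obtained from $h_3$ by cyclic relabelling, so that the walls for $h_i$ are the letters $i$. Then $H_i$ has degree 2 for $h_i$, and by (\ref{degh}) it has degree at least 0 for the other two gradings. Hence $H$ has degree at least 2 for $h_1+h_2+h_3$. By (\ref{sig}) and the triangle inequality,
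\begin{equation}
\sigma(H)\le\langle h_1^2\rangle^{1/2}+\langle h_2^2\rangle^{1/2}+\langle h_3^2\rangle^{1/2}. \label{sigup}
\end{equation}
All these averages have a closed form in terms of the Pochhammer symbol $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{lemm}
For all positive fillings,
$$
\langle h_i^2\rangle=\frac{2L\,L_1L_2L_3}{(L_i)_3},\qquad
\langle h'^2\rangle=\frac{2L\,L_1L_2\,(K-2)_3}{(L_2)_3\,(L_2+K)_2}.
$$
\label{lemmMom}
\end{lemm}

Put $x^2=(K)_3/(L_2)_3$ with $0<x\le1$. By (\ref{fill}), (\ref{sigup}) and Lemma~\ref{lemmMom} we have $D\le(1+2x)^2-1\le8x$. With (\ref{siglow}) this gives
\begin{equation}
\frac{(K-2)_5}{(L_2)_3\,(L_2+K)_2}\ \le\ D\ \le\ 8\left(\frac{(K)_3}{(L_2)_3}\right)^{1/2}. \label{Dbounds}
\end{equation}
For $L_2\ge K\ge3$ one has
$$
(K-2)_5\ge\tfrac{40}{81}K^5,\qquad (L_2)_3(L_2+K)_2\le\tfrac{280}{27}L_2^5,\qquad (K)_3\le\tfrac{20}9K^3 .
$$
We conclude:

\begin{theo}
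Let $L_1\ge L_2\ge K\ge3$. For generic couplings,
$$
\frac1{21}\left(\frac K{L_2}\right)^{5}\le D\le12\left(\frac K{L_2}\right)^{3/2}.
$$
Hence, along any sequence of such fillings, $D\to0$ if and only if $K/L_2\to0$.
\label{theoLong}
\end{theo}

If $L_1,L_2,K$ have no common divisor, then $U$ permutes the words freely and every $V_\kappa$ carries the same share of each trace. The same bounds then hold in each momentum sector separately.

\section{Examples and conclusion}

The shortest chain covered by Theorem~\ref{theoThree} has $L_1=L_2=K=3$. In the cyclic sector, formula (\ref{genexp}) gives for $H_3$ the block sizes
$$
(10,\ 7^4,\ 6^3,\ 5^4,\ 4^{14},\ 3^{10},\ 2^8,\ 1^{10}),
$$
with exponents denoting multiplicities, in agreement with~\cite{AS2}. Here $\ell_0=8$, so the three largest blocks of the generic eclectic chain have sizes $10,8,8$. They already contribute 8 to $r_6(H)$. Up to translation there is one word with $\theta=9$ and there are three with $\theta=7$, so $r_6(H)\le t_6(\theta)=8$. Thus the eclectic chain has no block of size 7 at all.

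The failure can also be checked by counting paths. Take $\xi=(1,1,1)$. The three cyclic words with $\theta=-7$ arise from $222111333$ by one move, and the three with $\theta=7$ lead to $111222333$ by one move. A sequence of nine moves from $222111333$ to a translate of $111222333$ is of one of two kinds. Either all nine moves have the same type (42 ways for each type), or six moves of one type (5 ways) are shuffled with three moves of another type (1 way). Sort these sequences by the types of their first and last moves. The matrix of $H^7$ from $\theta=-7$ to $\theta=7$ is then found to be
$$
\begin{pmatrix}462&210&210\\210&462&210\\210&210&462\end{pmatrix},
$$
where $462=42+10\binom73+10\binom71$ and $210=10\binom72$. This matrix has rank 3. The parts of $H^7$ starting from $\theta=-9$ and from $\theta=-5$ have rank 1 each. So $r_7(H)=5$, while $r_7(H_3)=3$.

For $(L_1,L_2,K)=(5,4,3)$ no genericity is needed. In every momentum sector the two largest blocks have sizes 21 and 17 for $H_3$, and sizes 21 and 18 for $H$ with any nonzero couplings. On the other hand, exceptional nonzero couplings do occur when $L_2=K$; for $L_2=K=1$ see~\cite{NW}.

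To summarise, the generating function of~\cite{ACS,AS2} solves the generic eclectic chain precisely when one of the three scalars occurs at most twice. In all other sectors the couplings $\xi_1$ and $\xi_2$ produce additional long Jordan blocks. The effect is asymptotically negligible when the walls are rare compared with both other letters, and it persists in the limit of long chains at fixed positive densities. The complete Jordan form for $K\ge3$ remains to be found. Any formula for it must lie between the rank bounds
$$
t_k(h_3+h')\le r_k(H)\le\min\{t_k(\gamma),\ t_k(h_1+h_2+h_3)\}
$$
obtained above for generic couplings.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first prove Lemma~\ref{lemmExt}. Since $w$ is not compact, there are two walls which cut the ring into two arcs that both contain a letter other than 3. Suppose that the arcs contain $a$ and $a'$ letters 1, and $b$ and $b'$ letters 2. The number of pairs formed by a 1 and a 2 on different arcs is $p=ab'+a'b$.

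If $a,a'\ge1$, then $p\ge b+b'=L_2$. Since $L_1\ge3$ we may suppose $a\ge2$, and then equality forces $b'=0$ and $a'=1$. If instead $a'=0$, say, then $b'\ge1$ and $p=L_1b'\ge L_2$, with equality only for $b'=1$ and $L_1=L_2$. Hence
\begin{equation}
p\ge L_2 .
\end{equation}
Equality requires that one arc contain exactly one letter other than 3, and this letter must be a 1 unless $L_1=L_2$.

The $p$ separated pairs do not contribute to $h_3$, so $|h_3(w)|\le L_1L_2-p$. Each of them forms one positive and one negative triple with the two chosen walls. So $p\le\nu(w)\le L_1L_2K-p$, that is, $|\theta(w)|\le L_1L_2-2p/K$. This proves both bounds.

Reading $w$ backwards changes the sign of $\theta$, so for the case of equality we may assume $\nu(w)=p=L_2$. Then one arc contains a single letter other than 3, and this letter occurs in every negative triple. Delete it. The remaining word contains all three letters and has no negative triple. Read from any wall, all its letters 1 therefore precede all its letters 2, and no wall stands after a 1 and before a 2. So it is a translate of a word $1\cdots1\,2\cdots2\,3\cdots3$, and the deleted letter stood between two of the walls. If that letter is a 1, followed by $j$ of these walls, then $\nu(w)=jL_2$. If it is a 2, preceded by $j$ of these walls, then $\nu(w)=jL_1$. In both cases $j=1$, which gives the two words in Lemma~\ref{lemmExt}.

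For Lemma~\ref{lemmMom}, let $(p_1,\ldots,p_n)$ be uniformly distributed over the sequences of $n$ nonnegative integers with sum $m$. Using $\sum_p\binom pr z^p=z^r(1-z)^{-r-1}$ and extracting the coefficient of $z^m$, one finds the averages
\begin{equation}
\Bigl\langle\binom{p_1}{r}\binom{p_2}{r'}\Bigr\rangle=\frac{(m-r-r'+1)_{r+r'}}{(n)_{r+r'}},\qquad
\Bigl\langle\binom{p_1+2}{3}\Bigr\rangle=\frac{m\,(m+n)_2}{(n)_3}, \label{A2}
\end{equation}
where $r'=0$ if $n=1$. For $n\ge2$ the first formula gives $\langle p_1^2\rangle-\langle p_1p_2\rangle=m(m+n)/(n)_2$. Hence, for numbers $\lambda_g$ with sum zero,
\begin{equation}
\Bigl\langle\Bigl(\sum_g\lambda_gp_g\Bigr)^2\Bigr\rangle=\frac{m(m+n)}{(n)_2}\sum_g\lambda_g^2 . \label{A3}
\end{equation}

Both $h_3$ and $h'$ are translation invariant, so we may average over circular arrangements of $L$ labelled letters. Delete the letters 1. This leaves a uniformly distributed circular arrangement of $n=L_2+K$ letters, with $n$ gaps. Given this arrangement, the numbers $p_g$ of letters 1 in the gaps are uniformly distributed with sum $L_1$. Both statistics have the form $\sum_g\lambda_gp_g$ with $\sum_g\lambda_g=0$. So (\ref{A3}) applies, with the factor $L_1L/(L_2+K)_2$.

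For $h_3$, a bin with $b$ letters 2 has $b+1$ gaps, with $\lambda_g=b,b-2,\ldots,-b$. The sum of their squares is $2\binom{b+2}3$. The $K$ numbers $b$ are uniformly distributed with sum $L_2$, so (\ref{A2}) gives
$$
\Bigl\langle\sum_g\lambda_g^2\Bigr\rangle=\frac{2KL_2\,(L_2+K)_2}{(K)_3}.
$$
This proves the formula for $\langle h_3^2\rangle$. Those for $h_1$ and $h_2$ follow by relabelling.

For $h'$, suppose that $c$ walls stand between two consecutive letters 2. If $c\ge2$, the $c-1$ gaps between these walls make up a core, with $\lambda_g=-(c-2),-(c-4),\ldots,c-2$. All gaps next to a 2 have $\lambda_g=0$. For every $c\ge0$ the sum of the squares is thus $2\binom c3$. The $L_2$ numbers $c$ are uniformly distributed with sum $K$, so (\ref{A2}) gives
$$
\Bigl\langle\sum_g\lambda_g^2\Bigr\rangle=\frac{2L_2\,(K-2)_3}{(L_2)_3}.
$$
This proves the formula for $\langle h'^2\rangle$ and completes the proof of Lemma~\ref{lemmMom}.

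\begin{thebibliography}{99}
\bibitem{GK} \"O.~G\"urdo\u{g}an and V.~Kazakov, New integrable 4D quantum field theories from strongly deformed planar ${\cal N}=4$ supersymmetric Yang--Mills theory, Phys.\ Rev.\ Lett.\ {\bf 117} (2016) 201602.
\bibitem{ISZ} A.C.~Ipsen, M.~Staudacher and L.~Zippelius, The one-loop spectral problem of strongly twisted ${\cal N}=4$ super Yang--Mills theory, JHEP {\bf 04} (2019) 044, arXiv:1812.08794.
\bibitem{AS1} C.~Ahn and M.~Staudacher, The integrable (hyper)eclectic spin chain, JHEP {\bf 02} (2021) 019, arXiv:2010.14515.
\bibitem{ACS} C.~Ahn, L.~Corcoran and M.~Staudacher, Combinatorial solution of the eclectic spin chain, JHEP {\bf 03} (2022) 028, arXiv:2112.04506.
\bibitem{AS2} C.~Ahn and M.~Staudacher, Spectrum of the hypereclectic spin chain and P\'olya counting, arXiv:2207.02885.
\bibitem{NW} J.M.~Nieto Garc\'\i a and L.~Wyss, Jordan blocks and the Bethe ansatz I: The eclectic spin chain as a limit, arXiv:2112.13883.
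\bibitem{N} J.M.~Nieto Garc\'\i a, Jordan blocks and the Bethe ansatz II: The eclectic spin chain beyond $K=1$, JHEP {\bf 12} (2022) 106, arXiv:2206.08348.
\bibitem{VdJ} J.~Van der Jeugt, Representations and Clebsch-Gordan coefficients for the Jordanian quantum algebra ${\cal U}_h(sl(2))$, J.\ Phys.\ A {\bf 31} (1998) 1495.
\bibitem{Aizawa} N.~Aizawa, Irreducible decomposition for tensor product representations of Jordanian quantum algebras, J.\ Phys.\ A {\bf 30} (1997) 5981.
\bibitem{Stanley} R.P.~Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, SIAM J.\ Algebraic Discrete Methods {\bf 1} (1980) 168.
\bibitem{Proctor} R.A.~Proctor, Solution of two difficult combinatorial problems with linear algebra, Amer.\ Math.\ Monthly {\bf 89} (1982) 721.
\bibitem{Evans} M.R.~Evans, Y.~Kafri, H.M.~Koduvely and D.~Mukamel, Phase separation and coarsening in one-dimensional driven diffusive systems: local dynamics leading to long-range Hamiltonians, Phys.\ Rev.\ E {\bf 58} (1998) 2764.
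\bibitem{Kostant} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer.\ J.\ Math.\ {\bf 81} (1959) 973.
\bibitem{CM} D.H.~Collingwood and W.M.~McGovern, {\em Nilpotent Orbits in Semisimple Lie Algebras} (Van Nostrand Reinhold, New York, 1993).
\end{thebibliography}

\end{document}
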